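\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=cyan}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Prob}{\textnormal{Prob}}

\title[Rational points on cyclic covers]{On the rational points on cyclic covers: a proof without adjoining roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ell$ be a prime and $q\not\equiv 0,1 \bmod \ell$ a prime power. Bary-Soroker and Meisner found the limiting distribution of the number of rational points on a random $\ell$-cyclic cover of $\Pp^1_{\Ff_q}$ of large genus, with an exponentially small error term. We give a short proof of their theorem, error term included. The main observation is that the relevant character sums are governed by the zeta functions of finitely many fixed non-Galois covers $Y^\ell=h(X)$ over $\Ff_q$. The proof needs no extension of constants, no Galois descent, no Riemann Hypothesis, and no asymptotic formula for the number of covers.
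\end{abstract}

\maketitle

\section{Introduction}\label{intro}

By the Hasse--Weil bound, the number of rational points on a curve $C$ of genus $g$ over $\Ff_q$ differs from $q+1$ by at most $2g\sqrt q$. (Our curves are smooth, projective and geometrically irreducible.) For covers of $\Pp^1$ of bounded degree this says nothing once $g$ is large, so one asks how $\#C(\Ff_q)$ is distributed when $q$ is fixed and $g\to\infty$.

For hyperelliptic curves in odd characteristic, Kurlberg and Rudnick \cite{KR09} show that the limiting distribution is that of a sum of $q+1$ independent and identically distributed (i.i.d.) random variables. More generally, for a prime $\ell$ put
\[
\Hh_{g,\ell}=\{C\to\Pp^1_{\Ff_q}\ \text{Galois with group }\Z/\ell\Z \ :\ g(C)=g\}.
\]
Covers are taken up to isomorphism over $\Pp^1_{\Ff_q}$, so we may identify them with extensions of $K=\Ff_q(X)$ in a fixed separable closure. When $\ell\mid q-1$, Bucur, David, Feigon, Kaplan, Lal\'in, Ozman and Wood \cite{BDFKLOW} prove a result of the same shape for $\Hh_{g,\ell}$, with error $O(1/g)$.

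Bary-Soroker and Meisner \cite{BSM} settle the remaining tame case, $q\not\equiv0,1\bmod\ell$. Write $n_q>1$ for the order of $q$ in $(\Z/\ell\Z)^*$. Then $\Hh_{g,\ell}$ is nonempty exactly when
\begin{equation}\label{congruence}
2g+2\ell-2\equiv0 \mod (\ell-1)n_q,
\end{equation}
as we recover in Proposition~\ref{genus}. Our purpose is to give a simpler proof of their main theorem.

\begin{thm}[Bary-Soroker and Meisner]\label{main}
Fix a prime $\ell$, a prime power $q\not\equiv0,1\bmod\ell$, and $\epsilon>0$. Let $X_1,\dots,X_{q+1}$ be i.i.d.\ random variables, each equal to $\ell$ with probability $1/\ell$ and to $0$ otherwise. If $g\to\infty$ subject to \eqref{congruence} and $C$ is uniformly distributed in $\Hh_{g,\ell}$, then for every $N$
\[
\Prob\big(\#C(\Ff_q)=N\big)=\Prob\Big(\sum_{i=1}^{q+1}X_i=N\Big)+O\Big(q^{-\frac{(1-\epsilon)g}{\ell-1}}\Big).
\]
\end{thm}

Here and below, implied constants depend only on $q$, $\ell$ and $\epsilon$.

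The proof in \cite{BSM} starts from class field theory. It then passes to $\Ff_{q^{n_q}}$ and constructs an equation for each cover, by Kummer theory and descent through a wreath product. The resulting generating series are continued by means of $n_q$-th roots of $L$-functions, which calls for the Riemann Hypothesis, and the main term comes from a residue computation.

We keep the starting point and the use of generating series, but we stay over $\Ff_q$. Class field theory already gives the genus and the number of points of a cover in terms of a Dirichlet character $\chi$ (Sections~\ref{sec:param} and~\ref{sec:formulas}). The theorem then amounts to cancellation in the average of $\chi(h)$, for finitely many fixed polynomials $h$. Now the sum of $\chi(h)$ over the characters of order dividing $\ell$ modulo a prime $P\nmid h$ is the number of solutions of $Y^\ell\equiv h \bmod P$. Hence the generating series is the numerator of the zeta function of the curve $Y^\ell=h(X)$, times an Euler product that converges for $|u|<q^{-1/2}$ (Section~\ref{sec:sum}). The numerator is a polynomial, so we get square-root cancellation wherever its zeros lie. A trivial lower bound for the number of covers finishes the proof (Section~\ref{sec:proof}).

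Several ingredients come from earlier work. Counting abelian extensions through their characters is the method of Cohn \cite{Cohn}, Wright \cite{Wright} and Wood \cite{Wood}. Sections~\ref{sec:param} and~\ref{sec:formulas} adapt \cite[\S2]{BDFKLOW}, which treats $\ell\mid q-1$ and relies on \cite[\S7]{Hayes}. For $\ell=3$, sums of $\chi(h)$ are studied over $\Ff_{q^2}$, using cubic residue symbols, in \cite{DFL,Lin}. Comparing such Euler products with powers of Artin $L$-functions is a known technique, see \cite[\S2]{FLN}. He \cite{He} uses it to prove local equidistribution for abelian extensions of any global function field, stated without a rate of convergence. What we add is the observation that here the comparison can be made with the zeta function of one curve over $\Ff_q$, so that only the rationality of that function is needed.

\section{Parametrizing the Covers}\label{sec:param}

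In this section we describe the $\ell$-cyclic extensions of $K$ by characters. The letter $P$ denotes a monic irreducible polynomial in $\Ff_q[X]$, or the corresponding place, and $\Ff_P=\Ff_q[X]/P$. For a place $v$, let $K_v$ be the completion and $\Oo_v$ its valuation ring. Let $J$ be the id\`ele group of $K$, and $\mu_\ell$ the group of \emph{complex} $\ell$-th roots of unity.

We use class field theory in the following standard form \cite[Chapter~VII, \S\S5--6]{CF}.

\begin{thm}\label{CFT}
Taking norm groups is a bijection from the $\ell$-cyclic extensions $L/K$ to the open subgroups of index $\ell$ in $J/K^*$. If $L$ corresponds to the kernel of $\psi\colon J/K^*\to\mu_\ell$, then a place $v$ is unramified in $L$ if and only if $\psi(\Oo_v^*)=1$, and it splits completely if and only if $\psi(K_v^*)=1$.
\end{thm}

Thus each $L$ arises from exactly $\ell-1$ nontrivial continuous characters $\psi$. We write $\psi_v$ for the restriction of $\psi$ to $K_v^*$.

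\begin{lem}\label{pairs}
The continuous characters $\psi\colon J/K^*\to\mu_\ell$ are in bijection with the pairs $(b,\chi)$, where $b\in\mu_\ell$ and $\chi=(\chi_P)_P$ is a family of characters $\chi_P\colon\Ff_P^*\to\mu_\ell$, almost all trivial. Here $b=\psi_\infty(X)$, and $\chi_P$ is induced by $\psi_P$ on $\Oo_P^*$.
\end{lem}

\begin{proof}
Given an id\`ele, exactly one element of $K^*$ has the same valuation at every $P$ and the same leading coefficient in $K_\infty=\Ff_q((1/X))$. Hence the open subgroup
\[
X^{\Z}\,(1+X^{-1}\Oo_\infty)\times\prod_P\Oo_P^*
\]
of $J$ maps isomorphically onto $J/K^*$. Since $\ell\nmid q$, Hensel's lemma shows that local units with residue $1$ are $\ell$-th powers, so every $\psi$ is trivial on them. The lemma follows.
\end{proof}

We regard $\chi$ as a Dirichlet character of conductor $\prod_{\chi_P\ne1}P$. For $h\in\Ff_q[X]$ prime to the conductor, put
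\[
\chi(h)=\prod_{\chi_P\neq1}\chi_P(h),\qquad d(\chi)=\sum_{\chi_P\ne1}\deg P,\qquad \F(D)=\{\chi: d(\chi)=D\}.
\]

A nontrivial $\chi_P$ exists if and only if $\ell\mid q^{\deg P}-1$, that is, $n_q\mid\deg P$. At a place of degree one, including $\infty$, every unit is an $\ell$-th power, because $\ell\nmid q(q-1)$. So \emph{places of degree one never ramify}, and $\chi(X-x)$ is defined for all $x\in\Ff_q$.

\section{Genus and Number of Points}\label{sec:formulas}

We now read off both invariants of a cover from its pair $(b,\chi)$. Put
\begin{equation}\label{D}
D=2+\frac{2g}{\ell-1},
\end{equation}
so that \eqref{congruence} says that $D$ is an integer divisible by $n_q$.

\begin{prop}\label{genus}
The correspondence above is an $(\ell-1)$-to-$1$ map from $\mu_\ell\times\F(D)$ onto $\Hh_{g,\ell}$. These sets are empty unless \eqref{congruence} holds, and in that case
\begin{equation}\label{lower}
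|\F(D)|\gg q^D/D.
\end{equation}
\end{prop}

\begin{proof}
The extension $L$ attached to $(b,\chi)$ ramifies exactly at the $P$ with $\chi_P\ne1$, and there it is totally and tamely ramified. If its constant field is $\Ff_q$, which is automatic when $d(\chi)>0$, the Riemann--Hurwitz formula gives
\[
2g(L)-2=-2\ell+(\ell-1)d(\chi).
\]
Thus $L\in\Hh_{g,\ell}$ if and only if $d(\chi)=D$. Every $d(\chi)$ is a multiple of $n_q$. Conversely, if $n_q\mid D$, then each prime of degree $D$ is the conductor of some $\chi\in\F(D)$, and there are $\gg q^D/D$ such primes \cite[Theorem~2.2]{Rosen}.
\end{proof}

\begin{prop}\label{points}
If $C\in\Hh_{g,\ell}$ is attached to $(b,\chi)$, then $\#C(\Ff_q)$ is $\ell$ times the number of coordinates equal to $1$ in the vector
\begin{equation}\label{vector}
\Big(b,\ \big(b\,\chi(X-x)\big)_{x\in\Ff_q}\Big)\in\mu_\ell^{\,q+1}.
\end{equation}
\end{prop}

\begin{proof}
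A place $v$ of degree one is unramified. So it has $\ell$ rational points above it if $\psi_v$ is trivial on a uniformizer, and none otherwise. At $\infty$ the condition is $b=1$. For $x\in\Ff_q$, evaluating $\psi$ on the principal id\`ele $X-x$ gives
\[
1=\psi_{X-x}(X-x)\cdot b\,\chi(X-x),
\]
so the condition is $b\,\chi(X-x)=1$.
\end{proof}

\section{Character Sum Bound}\label{sec:sum}

This section contains the one estimate that the proof requires. Let $E$ be a function field with constant field $\Ff_q$, and let $Z_E(u)=\prod_{\mathfrak P}(1-u^{\deg\mathfrak P})^{-1}$, the product running over its places. F.~K.~Schmidt's theorem, a consequence of Riemann--Roch, says that
\begin{equation}\label{schmidt}
Z_E(u)/Z_K(u)=(1-u)(1-qu)Z_E(u)\quad\text{is a polynomial,}
\end{equation}
see \cite[Theorem~5.9]{Rosen}.

\begin{prop}\label{sum}
Let $h=\prod_{x\in\Ff_q}(X-x)^{w_x}$, where $0\le w_x<\ell$ and not all $w_x$ are zero. Then for every $\epsilon>0$,
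\[
\sum_{\chi\in\F(D)}\chi(h)=O\big(q^{(1/2+\epsilon)D}\big).
\]
\end{prop}

\begin{proof}
It suffices to show that the power series $G(u)=\sum_\chi\chi(h)u^{d(\chi)}$ extends holomorphically to the disc $|u|<q^{-1/2}$.

For $P\nmid h$, let $r_P$ be the number of roots of $Y^\ell-h$ in $\Ff_P$. Then
\[
\sum_{\chi_P\colon\Ff_P^*\to\mu_\ell}\chi_P(h)=r_P,
\]
since both sides equal $[\Ff_P^*:(\Ff_P^*)^\ell]$ if $h$ is an $\ell$-th power modulo $P$, and $0$ otherwise. The primes dividing $h$ are linear and carry no nontrivial $\chi_P$. Therefore
\[
G(u)=\prod_{P\nmid h}\big(1+(r_P-1)u^{\deg P}\big),\qquad |u|<1/q.
\]

Let $E=K(y)$ with $y^\ell=h$. Any $x$ with $w_x\ne0$ has ramification index $\ell$ in $E$, so $[E:K]=\ell$ and the constant field of $E$ is $\Ff_q$. By \eqref{schmidt}, it is enough to continue
\[
H(u)=G(u)\,Z_K(u)/Z_E(u).
\]
Write $H$ as a product over the places of $K$. The finitely many factors at $\infty$ and at the zeros of $h$ are polynomials, as $1-u$ divides each $1-u^{\deg\mathfrak P}$.

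For $P\nmid h$, the polynomial $Y^\ell-h$ is separable over $\Ff_P$. Let $f_1,\dots,f_k$ be the degrees of its irreducible factors; exactly $r_P$ of them equal $1$. By the Dedekind--Kummer theorem \cite[Theorem~3.3.7]{Stich}, the places of $E$ above $P$ have degrees $f_1\deg P,\dots,f_k\deg P$. So, with $t=u^{\deg P}$, the factor of $H$ at $P$ is
\begin{equation}\label{local}
\big(1+(r_P-1)t\big)\,\frac{(1-t^{f_1})\cdots(1-t^{f_k})}{1-t}.
\end{equation}
This is a polynomial in $t$ with constant term $1$ and linear coefficient
\[
(r_P-1)-r_P+1=0.
\]
It depends only on the partition $\ell=f_1+\dots+f_k$, so it is $1+O(|t|^2)$ for $|t|\le1$, uniformly in $P$. Finally,
\[
\sum_P|u|^{2\deg P}\le\sum_{d\geq1}(q|u|^2)^d.
\]
Hence the product for $H$ converges locally uniformly in $|u|<q^{-1/2}$, as required.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

By Proposition~\ref{genus}, we may sample $C$ by choosing $b\in\mu_\ell$ and $\chi\in\F(D)$ uniformly and independently. For $w\in\{0,\dots,\ell-1\}^{\Ff_q}$ put $h_w=\prod_x(X-x)^{w_x}$. For any $(a_x)\in\mu_\ell^{\Ff_q}$, orthogonality gives
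\begin{align*}
\Prob\big(\chi(X-x)=a_x\text{ for all }x\in\Ff_q\big)
&=\frac1{\ell^q}\sum_w\Big(\prod_xa_x^{-w_x}\Big)\frac1{|\F(D)|}\sum_{\chi\in\F(D)}\chi(h_w)\\
&=\frac1{\ell^q}+O(\delta),\qquad\text{where }\delta=Dq^{-(1/2-\epsilon)D}.
\end{align*}
The main term is that of $w=0$, and the other terms are bounded by Proposition~\ref{sum} and \eqref{lower}.

The map $(b,(a_x))\mapsto(b,(ba_x))$ permutes $\mu_\ell^{q+1}$. So the vector \eqref{vector} takes each value with probability $\ell^{-(q+1)}+O(\delta)$. An exactly uniform vector has independent coordinates, each equal to $1$ with probability $1/\ell$. Proposition~\ref{points} therefore yields
\[
\Prob\big(\#C(\Ff_q)=N\big)=\Prob\Big(\sum_{i=1}^{q+1}X_i=N\Big)+O(\delta).
\]
By \eqref{D} we have $\delta\ll q^{-(1-3\epsilon)g/(\ell-1)}$. Replacing $\epsilon$ by $\epsilon/3$ completes the proof. \qed

\begin{rem}
If one does allow the Riemann Hypothesis for curves \cite[Theorem~5.10]{Rosen}, then removing a second zeta factor, in the manner of Estermann \cite{Est}, improves the error term. Expanding \eqref{local} one step further gives $1-m_Pt^2+O(|t|^3)$, where
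\[
m_P=\binom{r_P}{2}+\#\{i:f_i=2\}.
\]
This is the number of two-element sets of roots of $Y^\ell-h$ fixed by a Frobenius element at $P$. The two-element sets of roots form a Galois set, and hence define an \'etale $K$-algebra. Let $Z_2(u)$ be the product of the zeta functions of its component fields, with degrees taken over $\Ff_q$. The factor of $Z_2(u^2)$ at $P\nmid h$ is $1+m_Pt^2+O(|t|^4)$ for $|t|\le q^{-1/3}$, so $H(u)Z_2(u^2)$ is holomorphic in $|u|<q^{-1/3}$. The zeros of the rational function $Z_2(u^2)$ lie on $|u|=q^{-1/4}$, so $H$ and $G$ are holomorphic in $|u|<q^{-1/3}$ as well. Thus Proposition~\ref{sum} holds with $1/3$ in place of $1/2$, and Theorem~\ref{main} holds with error $O\big(q^{-(4/3-\epsilon)g/(\ell-1)}\big)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BSM} L.~Bary-Soroker and P.~Meisner, \emph{On the distribution of the rational points on cyclic covers in the absence of roots of unity}, Mathematika \textbf{65} (2019); arXiv:1711.04684.

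\bibitem{BDFKLOW} A.~Bucur, C.~David, B.~Feigon, N.~Kaplan, M.~Lal\'in, E.~Ozman and M.~M.~Wood, \emph{The distribution of $\Ff_q$-points on cyclic $\ell$-covers of genus $g$}, Int. Math. Res. Not. (2016), no.~14, 4297--4340.

\bibitem{CF} J.~W.~S.~Cassels and A.~Fr\"ohlich (eds.), \emph{Algebraic number theory}, Academic Press, 1967.

\bibitem{Cohn} H.~Cohn, \emph{The density of abelian cubic fields}, Proc. Amer. Math. Soc. \textbf{5} (1954), 476--477.

\bibitem{DFL} C.~David, A.~Florea and M.~Lal\'in, \emph{The mean values of cubic $L$-functions over function fields}, arXiv:1901.00817.

\bibitem{Est} T.~Estermann, \emph{On certain functions represented by Dirichlet series}, Proc. London Math. Soc. (2) \textbf{27} (1928), 435--448.

\bibitem{FLN} C.~Frei, D.~Loughran and R.~Newton, \emph{Number fields with prescribed norms}, with an appendix by Y.~Harpaz and O.~Wittenberg, arXiv:1810.06024.

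\bibitem{Hayes} D.~R.~Hayes, \emph{Explicit class field theory for rational function fields}, Trans. Amer. Math. Soc. \textbf{189} (1974), 77--91.

\bibitem{He} J.~He, \emph{Equidistribution for abelian extensions of global fields}, arXiv:2607.16079.

\bibitem{KR09} P.~Kurlberg and Z.~Rudnick, \emph{The fluctuations in the number of points on a hyperelliptic curve over a finite field}, J. Number Theory \textbf{129} (2009), 580--587.

\bibitem{Lin} H.~Lin, \emph{One-level density of zeros of Dirichlet $L$-functions over function fields}, arXiv:2211.00076.

\bibitem{Rosen} M.~Rosen, \emph{Number theory in function fields}, Graduate Texts in Mathematics 210, Springer, 2002.

\bibitem{Stich} H.~Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed., Graduate Texts in Mathematics 254, Springer, 2009.

\bibitem{Wood} M.~M.~Wood, \emph{On the probabilities of local behaviors in abelian field extensions}, Compos. Math. \textbf{146} (2010), 102--128.

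\bibitem{Wright} D.~J.~Wright, \emph{Distribution of discriminants of abelian extensions}, Proc. London Math. Soc. (3) \textbf{58} (1989), 17--50.

\end{thebibliography}

\end{document}
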